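\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\epsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Non-quasi-linear Agents in Combinatorial Auctions:\\
Constant Price of Anarchy for Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A buyer with a convex disutility for payments can best-respond to a mechanism that is truthful for quasi-linear buyers by scaling down her valuation. Babaioff, Cole, Hartline, Immorlica and Lucier proved that, for additive valuations, the resulting ROI-optimal equilibria of the VCG mechanism achieve half of the optimal transferable welfare. We extend this to a constant-factor guarantee for all subadditive valuations. VCG itself keeps the optimal factor $2$ for submodular valuations, but it can lose a factor linear in the number of buyers for XOS valuations. Our main result is that running VCG on a random subset of the buyers gives a factor below $4.42$ for subadditive valuations, at every ROI-optimal equilibrium and with no information about budgets or costs of money. We also show that the factor $2$ cannot be retained: already for XOS valuations, no truthful mechanism guarantees a factor of $2.04$. The proofs rest on an exact description of the price of anarchy of any truthful mechanism by a family of core-like inequalities.
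\end{abstract}

\section{Introduction}

Bidders in online marketplaces have budgets, and they have other places to spend their money. Each additional dollar paid to one platform therefore tends to cost them more than the previous one. The platform usually cannot see these costs, and it often runs an auction whose incentive properties were derived for quasi-linear bidders.

\citet{BCHIL21} showed that this mismatch need not be very harmful. If a mechanism is truthful for quasi-linear buyers, then a buyer with a convex cost of money best-responds by dividing her valuation by her marginal cost of money. They call such a bid \emph{ROI-optimal}, and they prove that equilibria in these bids exist, under suitable tie-breaking, for general allocation problems. They measure efficiency by \emph{transferable welfare}, the sum of the buyers' willingness to pay for the outcome. Their welfare theorem says that every ROI-optimal equilibrium of VCG achieves half of the optimum. Unlike their existence theorem, it is restricted to additive valuations, for which VCG sells each good in a separate second-price auction.

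This paper asks what can be guaranteed when a buyer's value for one good depends on which other goods she receives. We consider the standard hierarchy of complement-free valuations: submodular, XOS and subadditive.

We begin by removing the costs of money from the problem. A truthful mechanism has price of anarchy at most $\rho$ if and only if, at every bid profile and for every coalition $S$, the best declared value that $S$ could get is at most $\rho$ times the declared value it does get, plus $\rho-1$ times the payments of the other buyers (Theorem~\ref{thm:char}). Informally, a coalition may be kept from valuable goods only by buyers who pay. VCG satisfies this condition with $\rho=2$ for all submodular valuations (Theorem~\ref{thm:submod}), and no truthful mechanism has a better constant. For XOS valuations VCG fails the condition badly, and its price of anarchy with $n$ buyers is at least $n-1$.

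Our main result is that a simple modification of VCG has price of anarchy below $4.42$ for all subadditive valuations (Theorem~\ref{thm:subadd}). The mechanism draws a participation rate from a fixed distribution, admits each buyer independently at that rate, and runs VCG on the admitted buyers. It uses no prior and no reserve prices, and the bound does not depend on the number of buyers or goods. The analysis has two steps. First, the expected revenue of VCG on a random sample is the derivative of a suitably normalized welfare curve. Second, dropping half of the buyers frees enough goods for a subadditive coalition to recover half of its optimal value. So either the coalition was already well served, or the curve rises and the seller collects revenue.

One would most like to have the factor $2$ for all subadditive valuations. We show that this is impossible. Even for XOS valuations and ordinary hard budgets, no mechanism that is truthful in expectation guarantees a factor of $2.04$ (Theorem~\ref{thm:lower}). The best achievable constant is thus exactly $2$ for submodular valuations, and it lies strictly between $2.04$ and $4.42$ for XOS and for subadditive valuations. We do not determine it in the last two cases. Our mechanism maximizes welfare exactly on the sample, and we make no claim of computational efficiency.

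\subsection{Related Work}

The closest work is that of \citet{BCHIL21}. The model, the solution concept and the benchmark are theirs, and their Theorem~4.1 is the additive case of Theorem~\ref{thm:submod}. For hard budgets, transferable welfare is the liquid welfare of \citet{DP14}.

The factor $2$ also appears throughout the literature on autobidding. \citet{ABM19} proved it for constrained value maximizers in second-price auctions, and \citet{DMMZ21} treat position auctions. \citet{DLPST26} prove it for VCG and GSP when an advertiser can win several positions. They do so by showing that welfare plus revenue covers the optimum, and our proof for submodular valuations uses an inequality of the same kind. Lower bounds that tend to $2$ and apply to broad classes of mechanisms are due to \citet{CV21} and \citet{Meh22}.

\citet{GLLLS23} obtain half of the optimal liquid welfare from pacing dynamics in any core auction with single-dimensional values. The use of the core in this context comes from their work. Theorem~\ref{thm:char} shows that an approximate version of it is both necessary and sufficient, for arbitrary convex costs of money.

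For richer valuations, guarantees are known for mechanisms that are not truthful. \citet{AK26} prove the factor $2$ for pacing equilibria of bid-maximizing pay-your-bid mechanisms on general outcome spaces. Uniform scaling is not a best response there, so these profiles need not be Nash equilibria. \citet{Vou20} proves the factor $2$ for pure equilibria of simultaneous item auctions with subadditive valuations, hard budgets and conservative bids, when such equilibria exist. In our mechanisms the equilibria are Nash equilibria against all deviations, and under suitable tie-breaking they always exist.

It is well known that VCG outcomes can lie outside the core when goods are not substitutes, and that excluding bidders can then raise revenue \citep{AM02,RCL09}. \citet{GKP15} study truthful auctions whose revenue competes with that of the core. Random sampling is a common tool in truthful combinatorial auctions \citep[e.g.,][]{DNS12}, where the excluded bids are used to set prices; our mechanism ignores them. We also use three standard ideas: the Margulis--Russo formula for differentiating an expectation over a random subset, the fact that a subadditive buyer expects half of her value from a random side of a partition \citep[see][]{Fei09}, and the virtual-value bound on revenue \citep{Mye81}.

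\section{Model}

\paragraph{Problem Setting}
There is a set $N$ of $n$ buyers and a convex set $X$ of outcomes. Buyer $i$ has an affine valuation $v_i\colon X\to\reals_{\ge0}$, taken from a class that is closed under multiplication by nonnegative scalars.

Our main interest is in \emph{combinatorial auctions}. Here there is a finite set $G$ of goods, an allocation gives the buyers disjoint bundles, and an outcome is a lottery over allocations. A valuation is a monotone function $v_i\colon 2^G\to\reals_{\ge0}$ with $v_i(\emptyset)=0$, and $v_i(x)$ is the expected value of the bundle of buyer $i$ under outcome $x$. The valuation is
\begin{itemize}
\item \textbf{submodular} if $v_i(A\cup A')+v_i(A\cap A')\le v_i(A)+v_i(A')$ for all bundles $A,A'$;
\item \textbf{XOS} if it is a pointwise maximum of nonnegative additive functions;
\item \textbf{subadditive} if $v_i(A\cup A')\le v_i(A)+v_i(A')$ for all bundles $A,A'$.
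\end{itemize}
Additive valuations are submodular, and each class in the list is contained in the next \citep{LLN06}. For additive valuations a lottery is equivalent to a fractional allocation, so divisible goods with additive values are a special case.

\paragraph{Value for Money}
Buyer $i$ has a budget $B_i\in(0,\infty]$ and a cost of money $C_i$, defined on the finite payments in $[0,B_i]$. The function $C_i$ is continuous and convex, with $C_i(0)=0$ and right derivative $1$ at $0$. Her utility for outcome $x$ and expected payment $p$ is $v_i(x)-C_i(p)$ if $p\le B_i$, and $-\infty$ otherwise. Her willingness to pay for $x$, and the \emph{transferable welfare} of $x$, are
\[
W_i(x)=\max\{p\in[0,B_i] : C_i(p)\le v_i(x)\},\qquad W(x)=\sum_{i\in N}W_i(x).
\]
If $C_i(p)=p$ then $W_i(x)=\min\{v_i(x),B_i\}$.

\paragraph{Utility and Bids}
A mechanism maps each profile $b$ of reported valuations from the class to an outcome $x(b)$ and expected payments $p_i(b)$. We call it \emph{truthful} if reporting her valuation always maximizes the expected utility of a quasi-linear buyer, and $0\le p_i(b)\le b_i(x(b))$ for all $i$ and $b$. For $S\subseteq N$ we write $b_S(x)=\sum_{i\in S}b_i(x)$, and likewise $P_S=\sum_{i\in S}P_i$ for a payment vector $P$.

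\begin{definition}[\citealp{BCHIL21}]
A bid profile $b$ with payments $P_i=p_i(b)$ is an \emph{ROI-optimal equilibrium} if, for each $i$, we have $P_i\le B_i$ and $b_i=\alpha_iv_i$ for some $\alpha_i\in(0,1]$ such that $1/\alpha_i$ is a subderivative of $C_i$ at $P_i$:
\begin{equation}\label{eq:roi}
\alpha_iC_i(p)-p\ \ge\ \alpha_iC_i(P_i)-P_i\qquad\text{for all }p\in[0,B_i].
\end{equation}
The \emph{price of anarchy} of a mechanism is the smallest $\rho\ge1$ such that $W(y)\le\rho\,W(x(b))$ for all valuations in the class, all budgets and costs of money, all ROI-optimal equilibria $b$, and all outcomes $y$. It is infinite if there is no such $\rho$.
\end{definition}

In a truthful mechanism such a profile is a pure Nash equilibrium. To see this, write $\alpha_i$ times the utility of buyer $i$ as $[b_i(x)-p]+[p-\alpha_iC_i(p)]$. The bid $b_i$ maximizes the first bracket by truthfulness and the second by~\eqref{eq:roi}.

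Given bids $b$ in a combinatorial auction, let $F(T)=\max_y b_T(y)$ be the optimal declared welfare of a set $T$ of buyers. \emph{VCG on $T$} chooses an allocation $x$ to the buyers of $T$ with $b_T(x)=F(T)$, and charges each $i\in T$ the amount
\[
F(T\setminus\{i\})-b_{T\setminus\{i\}}(x).
\]
Buyers outside $T$ receive nothing and pay nothing. Ties may be broken by any lottery over optimal allocations. A \emph{sampled VCG mechanism} draws $T$ from a fixed distribution and runs VCG on $T$. It is truthful under every tie-breaking rule. Ordinary VCG is the case $T=N$.

\subsection{A Motivating Example: Blocking Without Paying}

In a second-price auction, a buyer can be kept from a good only by someone who pays at least her bid for it. With XOS valuations, VCG loses this property.

\begin{example}\label{ex:vcg}
The buyers and the goods are both indexed by $0,1,\dots,k$. Buyer $0$ is quasi-linear and has the XOS valuation
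\[
v_0(A)=\max\bigl\{|A\cap\{0\}|,\ |A\cap\{1,\dots,k\}|\bigr\}.
\]
Each buyer $j\ge1$ has value $2$ for good $j$, no value for other goods, and is quasi-linear up to a small budget $\eps$. Under truthful bids, VCG gives each buyer the good with her own index. Removing one buyer does not help the others, so all payments are $0$, and truthful bidding is an ROI-optimal equilibrium. Its transferable welfare is $1+k\eps$, while giving everything to buyer $0$ yields $k$. Hence the price of anarchy of VCG is at least $k=n-1$.
\end{example}

Now exclude half of the buyers $1,\dots,k$, for $k$ large. Buyer $0$ then takes the freed goods, and each further good is worth $1$ to her. Every remaining buyer must pay $1$ to keep her good. We will show that random exclusion has a similar effect for all subadditive valuations.

\section{Coalitions and Structure of Equilibria}

\subsection{An Exact Condition for the Price of Anarchy}

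The following theorem holds for every outcome space in our model. Its condition involves only bids and payments.

\begin{theorem}\label{thm:char}
Fix a truthful mechanism and $\rho\ge1$. The price of anarchy is at most $\rho$ if and only if, for every bid profile $b$, with outcome $x$ and payments $P$,
\begin{equation}\label{eq:core}
b_S(y)\ \le\ \rho\,b_S(x)+(\rho-1)\,P_{N\setminus S}\qquad\text{for all }S\subseteq N\text{ and }y\in X.
\end{equation}
The condition is necessary even if all buyers are quasi-linear up to their budgets.
\end{theorem}

\begin{proof}
Assume~\eqref{eq:core}. Let $b$ be an ROI-optimal equilibrium and $y$ any outcome. Put $D_i=\alpha_iC_i$. By~\eqref{eq:roi}, the convex function $D_i(p)-p$ is minimized at $P_i$. It is therefore nondecreasing on $[P_i,B_i]$, and comparing with $p=0$ gives $D_i(P_i)\le P_i$. Since $P_i\le b_i(x)$, it follows that $C_i(P_i)\le v_i(x)$, that is, $P_i\le W_i(x)$. Define
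\[
t_i=\rho\,W_i(x)-(\rho-1)P_i\ \ge\ W_i(x),\qquad S=\{i : W_i(y)>t_i\}.
\]

Consider $i\in S$. Then $P_i\le W_i(x)\le t_i<W_i(y)\le B_i$. In particular $W_i(x)<B_i$, so $D_i(W_i(x))=b_i(x)$ by continuity. As $W_i(x)=\frac1\rho t_i+(1-\frac1\rho)P_i$, convexity gives
\[
D_i(t_i)\ \ge\ \rho\,b_i(x)-(\rho-1)D_i(P_i)\ \ge\ \rho\,b_i(x)-(\rho-1)P_i .
\]
We also have $D_i(W_i(y))\le b_i(y)$. The monotonicity of $D_i(p)-p$ now yields
\[
W_i(y)-t_i\ \le\ D_i(W_i(y))-D_i(t_i)\ \le\ b_i(y)-\rho\,b_i(x)+(\rho-1)P_i .
\]
For $i\notin S$ we have $W_i(y)\le t_i$. Summing over all buyers and applying~\eqref{eq:core},
\[
W(y)\ \le\ \rho\,W(x)+b_S(y)-\rho\,b_S(x)-(\rho-1)P_{N\setminus S}\ \le\ \rho\,W(x).
\]

Conversely, suppose the price of anarchy is at most $\rho$. Fix $b$, $S$, $y$ and $\eps\in(0,1)$. We build a market in which $b$ is an equilibrium. Every buyer has $C_i(p)=p$ and $v_i=b_i/\alpha_i$, where
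\[
(B_i,\alpha_i)=
\begin{cases}
(\infty,1)&\text{if }i\in S,\\
(P_i,\eps)&\text{if }i\notin S\text{ and }P_i>0,\\
(\eps,1)&\text{if }i\notin S\text{ and }P_i=0.
\end{cases}
\]
Condition~\eqref{eq:roi} holds in each case, and $W(x)\le b_S(x)+P_{N\setminus S}+n\eps$. Let $y'=(1-\eps)y+\eps x$. A buyer of the second kind has $v_i(y')\ge b_i(x)\ge P_i$, so $W_i(y')=P_i$. Hence $W(y')\ge(1-\eps)b_S(y)+P_{N\setminus S}$. Letting $\eps\to0$ in $W(y')\le\rho\,W(x)$ gives~\eqref{eq:core}.
\end{proof}

For $\rho=2$, condition~\eqref{eq:core} is a relaxation of the core constraint $b_S(y)\le b_S(x)+P_{N\setminus S}$. For general $\rho$, it implies that the core constraint holds up to a factor $\rho$.

\subsection{Equilibrium Existence}

Our welfare bounds hold at every ROI-optimal equilibrium under every tie-breaking rule. The next statement ensures that there are equilibria to which they apply. It is a special case of Theorem~3.4 of \citet{BCHIL21}; for completeness, Appendix~\ref{app:exist} gives a short direct proof.

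\begin{theorem}\label{thm:exist}
Fix a sampled VCG mechanism. For all valuations, budgets and costs of money, there is a tie-breaking rule under which an ROI-optimal equilibrium exists.
\end{theorem}

\section{Properties of Equilibria: Complement-Free Valuations}

\subsection{Transferable Welfare with Submodular Valuations}

\begin{theorem}\label{thm:submod}
For submodular valuations, the outcome $x$ of any ROI-optimal equilibrium of VCG satisfies $W(x)\ge\frac12\max_yW(y)$.
\end{theorem}

\begin{proof}
We verify~\eqref{eq:core} with $\rho=2$. By linearity it suffices to treat a deterministic optimal allocation $x=(x_i)$ and a deterministic allocation $y=(y_i)$. Write $b_i(A\mid x_i)=b_i(A\cup x_i)-b_i(x_i)$. This is a nonnegative subadditive function of $A$, because $b_i$ is monotone and submodular.

If buyer $k$ is removed, each other buyer $i$ can be given $y_i\cap x_k$ in addition to $x_i$. Thus
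\[
P_k\ \ge\ \sum_{i\in N}b_i(y_i\cap x_k\mid x_i),
\]
where the term $i=k$ is zero. If $U$ is the set of unallocated goods, the optimality of $x$ gives $0\ge\sum_ib_i(y_i\cap U\mid x_i)$ in the same way. Adding these inequalities,
\[
P_N\ \ge\ \sum_{i\in N}b_i(y_i\mid x_i)\ \ge\ b_S(y)-b_S(x).
\]
Finally, $P_N\le b_S(x)+P_{N\setminus S}$.
\end{proof}

No truthful mechanism has a constant smaller than $2$, even for a single good; see Appendix~\ref{app:two}.

\subsection{Transferable Welfare with Subadditive Valuations}

For $w\ge1$, let $T_w$ be a random set that contains each buyer independently with probability $1/w$. Our mechanism draws $w$ and runs VCG on $T_w$.

To define the distribution of $w$, let $\rho^*\approx4.419$ be the unique solution in $[4,5]$ of
\[
\rho^*=1+2^{\,2-1/\rho^*}.
\]
The right side is less than $4.42$ when evaluated at $4.42$, so $\rho^*<4.42$. Set $\gamma=1/(\rho^*-1)$ and $\kappa=(\rho^*-1)/2$. Then $1<\kappa<2$ and $\kappa^{1+\gamma}=2$. Let $s$ be an auxiliary random variable on $[1,\kappa]$ with $\Pr[s\le t]=(t/\kappa)^\gamma$ for $t\in[1,\kappa]$. It has an atom of mass $\kappa^{-\gamma}=\kappa/2$ at $1$, and
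\[
\E[s]=\frac\kappa2+\int_1^\kappa\gamma\,(t/\kappa)^\gamma\,dt=\frac\kappa2\Bigl(1+\frac1{\rho^*}\Bigr).
\]
We give $w$ an atom of mass $\kappa/\rho^*$ at $1$, and the density
\[
f(w)=2\gamma\,\Pr[s\le w\le 2s]\qquad\text{on }(1,2\kappa].
\]
The atom has mass $\frac12(1-1/\rho^*)$ and the density has mass $2\gamma\,\E[s]=\frac12(1+1/\rho^*)$, so this is a probability distribution. Call the resulting sampled VCG mechanism $M^*$.

\begin{theorem}\label{thm:subadd}
For subadditive valuations, the outcome $x$ of any ROI-optimal equilibrium of $M^*$ satisfies
\[
W(x)\ \ge\ \frac1{\rho^*}\max_yW(y)\ \ge\ \frac1{4.42}\max_yW(y).
\]
\end{theorem}

For the proof, fix subadditive bids $b$ and a coalition $S$. Let $R(w)$ be the expected revenue of VCG on $T_w$, and let $\sigma(w)$ be the expected declared value that it gives to $S$. Define the normalized welfare curve
\[
h(w)=w\,\E[F(T_w)].
\]
The first lemma does not use subadditivity.

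\begin{lemma}\label{lem:derivative}
$h'(w)=R(w)$ for all $w\ge1$.
\end{lemma}

\begin{proof}
Whatever the tie-breaking, the revenue of VCG on $T$ is
\[
F(T)-\sum_{i\in T}\bigl(F(T)-F(T\setminus\{i\})\bigr).
\]
Let $T$ contain each buyer independently with probability $q$, and let $\phi(q)=\E[F(T)]$. The expectation is multilinear in the buyers' inclusion probabilities, so $\phi$ is a polynomial and
\[
\phi'(q)=\sum_{i\in N}\E\bigl[F(T\cup\{i\})-F(T\setminus\{i\})\bigr].
\]
The $i$th difference is independent of the event $i\in T$. The expected revenue is therefore $\phi(q)-q\phi'(q)$. At $q=1/w$ this is the derivative of $h(w)=w\phi(1/w)$.
\end{proof}

The second lemma says that halving the participation rate raises $h$, unless $S$ is already well served.

\begin{lemma}\label{lem:halving}
For every $w\ge1$, we have $h(2w)-h(w)\ge\frac12F(S)-w\,\sigma(w)$.
\end{lemma}

\begin{proof}
Fix a deterministic allocation $y$ with $b_S(y)=F(S)$. Draw $T=T_w$, and let $x$ be the realized allocation of VCG on $T$. Split $T$ into two sets $T^1$ and $T^2$ by independent fair coins, one for each buyer. Each of the two sets is distributed as $T_{2w}$. Define
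\[
G^1=\bigcup_{k\in T^1\setminus S}x_k,\qquad G^2=G\setminus G^1 .
\]
The bundles $x_k$ with $k\in T^2\setminus S$ lie in $G^2$.

We allocate goods to $T^1$ as follows. Each $k\in T^1\setminus S$ keeps $x_k$, and each $i\in T^1\cap S$ receives $y_i\cap G^2$. Separately, we allocate goods to $T^2$. Each $k\in T^2\setminus S$ keeps $x_k$, and each $i\in T^2\cap S$ receives $y_i\cap G^1$. Both allocations are feasible, so
\[
F(T^1)+F(T^2)\ \ge\ F(T)-b_S(x)+\sum_{i\in T^1\cap S}b_i(y_i\cap G^2)+\sum_{i\in T^2\cap S}b_i(y_i\cap G^1).
\]
Condition on $T$, on $x$, and on the coins of the buyers outside $S$. This fixes $G^1$ and $G^2$, and the coins of the buyers in $T\cap S$ remain fair. Each $i\in T\cap S$ then contributes
\[
\tfrac12\,b_i(y_i\cap G^2)+\tfrac12\,b_i(y_i\cap G^1)\ \ge\ \tfrac12\,b_i(y_i)
\]
in expectation to the two sums, by subadditivity. Since $\Pr[i\in T]=1/w$, we obtain
\[
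2\,\E[F(T_{2w})]\ \ge\ \E[F(T_w)]-\sigma(w)+\frac{F(S)}{2w}.
\]
Multiplying by $w$ proves the lemma.
\end{proof}

Together the two lemmas give, for every $s\ge1$,
\begin{equation}\label{eq:doubling}
F(S)\ \le\ 2s\,\sigma(s)+2\int_s^{2s}R(w)\,dw .
\end{equation}
The case $s=1$ already gives a constant. If $w=1$ with probability $\frac12$, and $w$ is otherwise uniform on $[1,2]$, then~\eqref{eq:core} holds with $\rho=5$. Averaging over $s$ improves the constant.

\begin{proof}[Proof of Theorem~\ref{thm:subadd}]
Take the expectation of~\eqref{eq:doubling} over the auxiliary variable $s$:
\[
F(S)\ \le\ \kappa\,\sigma(1)+\int_1^\kappa2\gamma\,(w/\kappa)^\gamma\sigma(w)\,dw+(\rho^*-1)\int_1^{2\kappa}f(w)R(w)\,dw .
\]
For $1<w\le\kappa$ the inequality $w\le2s$ always holds, so $f(w)=2\gamma(w/\kappa)^\gamma$ there. The middle term is therefore at most $\int_1^{2\kappa}f(w)\sigma(w)\,dw$.

Let $\tau(w)$ be the expected total payment of the buyers outside $S$ in VCG on $T_w$. No buyer pays more than her declared value, so $R(w)\le\sigma(w)+\tau(w)$. Writing $x$ and $P$ for the outcome and payments of $M^*$ at $b$, we conclude that
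\begin{align*}
F(S)&\le\rho^*\Bigl(\frac{\kappa}{\rho^*}\,\sigma(1)+\int_1^{2\kappa}f(w)\sigma(w)\,dw\Bigr)+(\rho^*-1)\int_1^{2\kappa}f(w)\tau(w)\,dw\\
&\le\rho^*\,b_S(x)+(\rho^*-1)P_{N\setminus S}.
\end{align*}
This is~\eqref{eq:core}, and Theorem~\ref{thm:char} completes the proof.
\end{proof}

\subsection{The Factor Two Does Not Extend to XOS Valuations}

Some increase in the constant between Theorems~\ref{thm:submod} and~\ref{thm:subadd} is unavoidable.

\begin{theorem}\label{thm:lower}
There are finite sets of buyers and goods for which every truthful mechanism for XOS valuations has price of anarchy greater than $2.04$. This holds even if all buyers are quasi-linear up to their budgets.
\end{theorem}

The proof appears in Appendix~\ref{app:xos}. Its idea is as follows. There are many disjoint coalitions, each of which could use all the goods, so condition~\eqref{eq:core} with $\rho$ near $2$ requires revenue close to the value of one coalition. As in Example~\ref{ex:vcg}, each buyer has a fallback: a small private value for any nonempty bundle. Buyers also come in many sizes, and a large buyer can obtain her fallback almost for free by imitating a small one. The seller must leave information rents to prevent this. For a suitable distribution of fallback values, these rents reduce the right side of~\eqref{eq:core} by more than the fallback values increase it.

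\section{Application: Many Auctions and One Budget}

An advertiser's cost of money applies to her total spend over many page views. Suppose a page view has a type $\omega$, drawn from a finite distribution, and offers a set $G^\omega$ of advertising slots. Advertiser $i$ has a valuation $v_i^\omega$ on subsets of $G^\omega$. It need not be additive, since a second advertisement on the same page may add little. She submits a bid for each type, and she evaluates her value and her payment in expectation over $\omega$. An ROI-optimal bid applies one multiplier to all types.

\begin{corollary}
If all valuations $v_i^\omega$ are submodular and each page is sold by VCG, then the price of anarchy of the whole market is at most $2$. If they are subadditive and each page is sold by $M^*$, then it is at most $\rho^*<4.42$.
\end{corollary}

\begin{proof}
The combined mechanism is truthful. The proofs of Theorems~\ref{thm:submod} and~\ref{thm:subadd} establish~\eqref{eq:core} for each $\omega$. Take expectations over $\omega$ and apply Theorem~\ref{thm:char}.
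\end{proof}

\begin{thebibliography}{99}

\bibitem[Afiouni and Kroer(2026)]{AK26}
Afiouni, S. and Kroer, C. (2026).
\newblock Pacing equilibria in abstract mechanisms.
\newblock arXiv:2609.27285.

\bibitem[Aggarwal et~al.(2019)]{ABM19}
Aggarwal, G., Badanidiyuru, A., and Mehta, A. (2019).
\newblock Autobidding with constraints.
\newblock In {\em Web and Internet Economics (WINE)}, pages 17--30.

\bibitem[Ausubel and Milgrom(2002)]{AM02}
Ausubel, L.~M. and Milgrom, P.~R. (2002).
\newblock Ascending auctions with package bidding.
\newblock {\em Frontiers of Theoretical Economics}, 1(1).

\bibitem[Babaioff et~al.(2021)]{BCHIL21}
Babaioff, M., Cole, R., Hartline, J., Immorlica, N., and Lucier, B. (2021).
\newblock Non-quasi-linear agents in quasi-linear mechanisms.
\newblock In {\em Innovations in Theoretical Computer Science (ITCS)}. Full version: arXiv:2012.02893.

\bibitem[Caragiannis and Voudouris(2021)]{CV21}
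Caragiannis, I. and Voudouris, A.~A. (2021).
\newblock The efficiency of resource allocation mechanisms for budget-constrained users.
\newblock {\em Mathematics of Operations Research}, 46(2).

\bibitem[Deng et~al.(2021)]{DMMZ21}
Deng, Y., Mao, J., Mirrokni, V., and Zuo, S. (2021).
\newblock Towards efficient auctions in an auto-bidding world.
\newblock In {\em The Web Conference (WWW)}.

\bibitem[Dobzinski et~al.(2012)]{DNS12}
Dobzinski, S., Nisan, N., and Schapira, M. (2012).
\newblock Truthful randomized mechanisms for combinatorial auctions.
\newblock {\em Journal of Computer and System Sciences}, 78(1):15--25.

\bibitem[Dobzinski and Paes~Leme(2014)]{DP14}
Dobzinski, S. and Paes~Leme, R. (2014).
\newblock Efficiency guarantees in auctions with budgets.
\newblock In {\em ICALP}.

\bibitem[D\"utting et~al.(2026)]{DLPST26}
D\"utting, P., Li, Y., Paes~Leme, R., Spendlove, K., and Teng, Y. (2026).
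\newblock Autobidding equilibria in sponsored shopping.
\newblock arXiv:2602.21966.

\bibitem[Feige(2009)]{Fei09}
Feige, U. (2009).
\newblock On maximizing welfare when utility functions are subadditive.
\newblock {\em SIAM Journal on Computing}, 39(1):122--142.

\bibitem[Gaitonde et~al.(2023)]{GLLLS23}
Gaitonde, J., Li, Y., Light, B., Lucier, B., and Slivkins, A. (2023).
\newblock Budget pacing in repeated auctions: Regret and efficiency without convergence.
\newblock In {\em Innovations in Theoretical Computer Science (ITCS)}. arXiv:2205.08674.

\bibitem[Goel et~al.(2015)]{GKP15}
Goel, G., Khani, M.~R., and Paes~Leme, R. (2015).
\newblock Core-competitive auctions.
\newblock In {\em ACM Conference on Economics and Computation (EC)}. arXiv:1505.07911.

\bibitem[Lehmann et~al.(2006)]{LLN06}
Lehmann, B., Lehmann, D., and Nisan, N. (2006).
\newblock Combinatorial auctions with decreasing marginal utilities.
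\newblock {\em Games and Economic Behavior}, 55(2):270--296.

\bibitem[Mehta(2022)]{Meh22}
Mehta, A. (2022).
\newblock Auction design in an auto-bidding setting: Randomization improves efficiency beyond VCG.
\newblock In {\em The Web Conference (WWW)}.

\bibitem[Myerson(1981)]{Mye81}
Myerson, R.~B. (1981).
\newblock Optimal auction design.
\newblock {\em Mathematics of Operations Research}, 6(1):58--73.

\bibitem[Rastegari et~al.(2009)]{RCL09}
Rastegari, B., Condon, A., and Leyton-Brown, K. (2009).
\newblock Stepwise randomized combinatorial auctions achieve revenue monotonicity.
\newblock In {\em ACM-SIAM Symposium on Discrete Algorithms (SODA)}.

\bibitem[Voudouris(2020)]{Vou20}
Voudouris, A.~A. (2020).
\newblock Simple combinatorial auctions with budget constraints.
\newblock arXiv:2007.14274.

\end{thebibliography}

\appendix

\section{Lower Bounds}

\subsection{Tightness for Submodular Valuations}\label{app:two}

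The familiar barrier at $2$ \citep{CV21,Meh22} follows directly from Theorem~\ref{thm:char}. Let $n$ buyers each bid $1$ for a single good. Some buyer $i$ wins with probability $q\le1/n$, and the others pay at most $1-q$ in total. With $S=\{i\}$, condition~\eqref{eq:core} gives $1\le\rho q+(\rho-1)(1-q)$. Hence $\rho\ge2-1/n$.

\subsection{The Lower Bound for XOS Valuations}\label{app:xos}

We prove Theorem~\ref{thm:lower} by constructing a finite distribution over XOS bid profiles on which~\eqref{eq:core} fails on average for $\rho=2.04$.

\paragraph{Fallback values.}
Let $c=1/25$ and $\beta=1-c+c\ln c$. Define $\Lambda\colon[0,1]\to\reals$ by
\[
\Lambda(q)=\begin{cases}-c\ln(1-q)&\text{if }q\le1-c,\\ q-\beta&\text{if }q\ge1-c.\end{cases}
\]
Then $\Lambda(0)=0$ and $\Lambda'(q)=\min\{c/(1-q),1\}$. So $\Lambda$ is convex, and $cq\le\Lambda(q)\le\min\{q,-c\ln(1-q)\}$. Given a positive integer $K$, set $a_0=0$ and, for $j=1,\dots,K$,
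\[
a_j=\frac{\Lambda(j/K)}{j/K},\qquad
\psi_j=a_j+(j-1)(a_j-a_{j-1})=K\Bigl(\Lambda\bigl(\tfrac jK\bigr)-\Lambda\bigl(\tfrac{j-1}K\bigr)\Bigr).
\]
The sequences $a_1,\dots,a_K$ and $\psi_1,\dots,\psi_K$ are nondecreasing and lie in $(0,1]$. The average $\bar a=\frac1K\sum_{j=1}^Ka_j$ satisfies
\begin{equation}\label{eq:abar}
\lim_{K\to\infty}\bar a=\int_0^1\frac{\Lambda(q)}q\,dq\ \le\ c\int_0^1\frac{-\ln(1-q)}q\,dq=\frac{c\pi^2}6 .
\end{equation}

\paragraph{Buyers and goods.}
Take integers $d,L\ge2$, and let $k$ be a positive multiple of $KL^L$. For $\ell=1,\dots,L$ put $k_\ell=k/L^\ell$. The buyers form $d$ disjoint groups $S_1,\dots,S_d$, each of size $k$. The set of goods is the disjoint union of the grids $G_\ell=\{1,\dots,k_\ell\}^d$. A \emph{$g$-slice} of $G_\ell$ is the set of points with a given $g$th coordinate. For a bundle $A$, let $z_{\ell g}(A)$ be the maximum of $|A\cap D|/|D|$ over the $g$-slices $D$ of $G_\ell$.

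A buyer of group $g$ and \emph{type} $(\ell,j)$ bids
\[
b(A)=\frac1{k_\ell}\max\{a_j,\ z_{\ell g}(A)\}\qquad\text{for every nonempty bundle }A.
\]
This is an XOS function, with one additive function for each good and one for each $g$-slice of $G_\ell$. We call $\ell$ the buyer's \emph{level}. Independently of the others, each buyer has type $(\ell,j)$ with probability $L^{-\ell}/K$, for each $1\le\ell\le L$ and $1\le j\le K$. With the remaining probability she bids zero, and then she pays nothing.

The number $n_{\ell gj}$ of buyers of group $g$ and type $(\ell,j)$ is binomial with mean $k_\ell/K$. Put
\[
\Delta=\sum_{\ell,g,j}\frac{|n_{\ell gj}-k_\ell/K|}{k_\ell}.
\]
The variance of a binomial is at most its mean, so $\E[\Delta]\le dL\sqrt{K/k_L}$. This tends to $0$ as $k\to\infty$ with $d,L,K$ fixed.

Given a bid profile and an allocation, a buyer $i$ of group $g$ and type $(\ell_i,j_i)$ who holds the bundle $A$ has $z_i=z_{\ell_ig}(A)$. Define the \emph{virtual welfare}
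\[
\Psi=\sum_i\frac{(z_i-\psi_{j_i})^+}{k_{\ell_i}},
\]
where the sum is over the buyers with nonzero bids.

\begin{claim}\label{claim:revenue}
Every truthful mechanism has $\E[P_N]\le\E[\Psi]+2d$.
\end{claim}

\begin{proof}
Fix a buyer in group $g$ and the bids of all other buyers. When she reports type $(\ell,j)$, let $A_{\ell j}$ be her random bundle. Let $m_{\ell j}/k_\ell$ be her expected payment, and let $u_{\ell j}/k_\ell$ be her expected quasi-linear utility if this report is true. Her value is at most $1/k_\ell$, so $m_{\ell j}\le1$. Put
\[
Z_{\ell j}=z_{\ell g}(A_{\ell j}),\qquad \zeta_{\ell j}=\Pr[Z_{\ell j}\ge a_j],\qquad Q_\ell=\max_j\Pr[A_{\ell j}\ne\emptyset],\qquad Q_0=0 .
\]

Type $(\ell,K)$ can report a type of level $\ell-1$ that attains $Q_{\ell-1}$. She then pays at most $1/k_{\ell-1}=1/(Lk_\ell)$. Truthfulness gives
\[
u_{\ell K}\ \ge\ a_KQ_{\ell-1}-1/L ,
\]
and this also holds for $\ell=1$ because utilities are nonnegative.

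Next, for $j\ge2$, type $(\ell,j-1)$ can report $(\ell,j)$. The two types value $A_{\ell j}$ equally unless it is nonempty and $Z_{\ell j}<a_j$. That event has probability at most $Q_\ell-\zeta_{\ell j}$, and on it the values differ by at most $(a_j-a_{j-1})/k_\ell$. Hence
\[
u_{\ell,j-1}\ \ge\ u_{\ell j}-(a_j-a_{j-1})(Q_\ell-\zeta_{\ell j}).
\]
Chaining these inequalities, with $e_\ell=a_K(Q_\ell-Q_{\ell-1})+1/L$, we get
\[
u_{\ell j}\ \ge\ a_jQ_\ell+\sum_{r>j}(a_r-a_{r-1})\zeta_{\ell r}-e_\ell .
\]
On the other hand, payment plus utility equals value, so
\[
m_{\ell j}+u_{\ell j}\ \le\ a_jQ_\ell+\E\bigl[(Z_{\ell j}-a_j)^+\bigr].
\]
Subtracting and summing over $j$,
\begin{align*}
\sum_jm_{\ell j}
&\le\sum_j\Bigl(\E\bigl[(Z_{\ell j}-a_j)^+\bigr]-(j-1)(a_j-a_{j-1})\zeta_{\ell j}\Bigr)+Ke_\ell\\
&=\sum_j\E\bigl[(Z_{\ell j}-\psi_j)\,\mathbf 1[Z_{\ell j}\ge a_j]\bigr]+Ke_\ell
\ \le\ \sum_j\E\bigl[(Z_{\ell j}-\psi_j)^+\bigr]+Ke_\ell .
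\end{align*}

The probability of type $(\ell,j)$ divided by $k_\ell$ equals $1/(kK)$, whatever the type. So the buyer's expected payment exceeds her expected contribution to $\Psi$ by at most
\[
\frac1k\sum_{\ell=1}^Le_\ell=\frac{a_KQ_L+1}k\ \le\ \frac2k .
\]
Average over the other bids and sum over the $dk$ buyers.
\end{proof}

\begin{claim}\label{claim:virtual}
For every bid profile in the support and every allocation, $\Psi\le L\beta+\Delta$.
\end{claim}

\begin{proof}
From each group and each type $(\ell,j)$, discard any buyers in excess of $k_\ell/K$. The discarded buyers contribute at most $\Delta$ to $\Psi$. We show that the remaining buyers of each level $\ell$ contribute at most $\beta$.

Let $I_g$ be the set of remaining buyers of level $\ell$ and group $g$ with $z_i>\psi_{j_i}$, and let $q_g=|I_g|/k_\ell\in[0,1]$. For each such buyer choose a slice that attains $z_i$. The goods that she holds in this slice form a fraction $z_i/k_\ell$ of $G_\ell$. Bundles are disjoint, and the chosen slices cover at most a fraction $1-\prod_g(1-q_g)$ of the grid. Thus
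\[
\sum_g\sum_{i\in I_g}\frac{z_i}{k_\ell}\ \le\ 1-\prod_g(1-q_g).
\]
Each index $j$ occurs at most $k_\ell/K$ times in $I_g$. The sum $\sum_{i\in I_g}\psi_{j_i}/k_\ell$ is smallest when the lowest indices are used. In that case it equals the value at $q_g$ of the piecewise linear interpolation of $\Lambda$ at the multiples of $1/K$, which is at least $\Lambda(q_g)$ by convexity. The contribution of level $\ell$ is therefore at most
\begin{equation}\label{eq:cover}
1-\prod_g(1-q_g)-\sum_g\Lambda(q_g).
\end{equation}

\noindent{\bf Case 1:} every $q_g\le1-c$. With $t=\prod_g(1-q_g)$, expression~\eqref{eq:cover} equals $1-t+c\ln t$. This is maximized at $t=c$, where it equals $\beta$.

\noindent{\bf Case 2:} some $q_g>1-c$, say for $g=1$. Then
\[
1-\prod_g(1-q_g)\ \le\ q_1+(1-q_1)\sum_{g>1}q_g\ \le\ q_1+c\sum_{g>1}q_g .
\]
Since $\Lambda(q_1)=q_1-\beta$ and $\Lambda(q_g)\ge cq_g$, expression~\eqref{eq:cover} is again at most $\beta$.
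\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Up to $k_\ell$ buyers of group $g$ and level $\ell$ can each be given a whole $g$-slice of $G_\ell$, which is worth $1/k_\ell$ to each of them. Doing this at all levels shows that $F(S_g)\ge L-\Delta$ for every $g$.

In any allocation, the declared value of buyer $i$ is at most $(a_{j_i}+z_i)/k_{\ell_i}$. The terms $a_{j_i}/k_{\ell_i}$ have total expectation $dL\bar a$. The terms $z_i/k_{\ell_i}$ sum to at most $1$ on each level, because bundles are disjoint. So the outcome $x$ of any mechanism satisfies $\E[b_N(x)]\le dL\bar a+L$.

Suppose that a truthful mechanism has price of anarchy at most $2.04$ for buyers who are quasi-linear up to their budgets. By Theorem~\ref{thm:char}, $F(S_g)\le2.04\,b_{S_g}(x)+1.04\,P_N$ for every bid profile and every $g$. Average over $g$, take expectations, divide by $L$, and apply Claims~\ref{claim:revenue} and~\ref{claim:virtual}:
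\begin{equation}\label{eq:final}
1-\frac{\E[\Delta]}L\ \le\ 2.04\Bigl(\bar a+\frac1d\Bigr)+1.04\Bigl(\beta+\frac{2d+\E[\Delta]}L\Bigr).
\end{equation}
Now $c\pi^2/6<0.0658$ and $\beta<0.8313$, and
\[
2.04\cdot0.0658+1.04\cdot0.8313<0.999 .
\]
By~\eqref{eq:abar} we may choose $K$ with $\bar a<0.0658$. Choosing $d$, then $L$, then $k$ sufficiently large makes~\eqref{eq:final} false. These choices do not depend on the mechanism, which proves the theorem.
\end{proof}

\section{Equilibria of Sampled VCG with Ties}\label{app:exist}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\bar v=\max_iv_i(G)$. For $\alpha\in[0,1]^n$, consider the bids $(\alpha_iv_i)_{i\in N}$. Let $\Gamma(\alpha)\subseteq[0,\bar v]^n$ be the set of expected payment vectors obtained by choosing, for each $T\subseteq N$, a lottery over the optimal allocations to $T$. This set is nonempty and convex. The correspondence $\Gamma$ has a closed graph, because there are finitely many allocations, the optimality of each is a closed condition on $\alpha$, and its VCG payments are continuous in $\alpha$.

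Let $C_i^-$ and $C_i^+$ be the left and right derivatives of $C_i$. Extend them by $C_i^-(0)=1$, by $C_i^-(p)=\infty$ for $p>B_i$, and by $C_i^+(p)=\infty$ for $p\ge B_i$. With $1/\infty=0$, define
\[
J_i(p)=\bigl[\,1/C_i^+(p),\ 1/C_i^-(p)\,\bigr]\subseteq[0,1].
\]
This interval is nonempty. The correspondence $J_i$ has a closed graph, since $C_i^+$ is upper semicontinuous and $C_i^-$ is lower semicontinuous.

Apply Kakutani's fixed-point theorem to $(\alpha,P)\mapsto\bigl(\prod_iJ_i(P_i)\bigr)\times\Gamma(\alpha)$ on $[0,1]^n\times[0,\bar v]^n$. We obtain $P\in\Gamma(\alpha)$ with $\alpha_i\in J_i(P_i)$ for all $i$. If $\alpha_i=0$, then buyer $i$ bids zero and pays $P_i=0$, which contradicts $J_i(0)=\{1\}$. Hence $\alpha_i>0$. It follows that $P_i\le B_i$ and that $1/\alpha_i$ is a subderivative of $C_i$ at $P_i$. The bids $(\alpha_iv_i)_{i\in N}$ thus form an ROI-optimal equilibrium when ties are broken by the lotteries that produce $P$.
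\end{proof}

\end{document}
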